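\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\Cr}{\mathcal{S}}
\newcommand{\z}{\bm{z}}
\newcommand{\dv}{\bm{d}}
\newcommand{\uv}{\bm{u}}
\newcommand{\wv}{\bm{w}}
\newcommand{\qv}{\bm{q}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\diag}{diag}

\title{Folds and the Decay of Scalar Moments\\ in a Bounded Random Flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The local theory of mixing predicts the decay rate of each moment of a passive
scalar from the statistics of stretching.  It is derived for a linear flow in
the unbounded plane.  We prove that, for a class of smooth random flows on the
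two-dimensional torus, no moment of any positive order decays faster than this
prediction, when the long-time limit is taken before the limit of vanishing
diffusivity.  This follows from a large-deviation bound: the variance decays at
a rate at most $\Lambda$ with at least the probability, to exponential order,
that a fluid element stretches at a rate at most $\Lambda$.  The mechanism is
repeated folding of a filament.  The flow must have some randomness at every
scale, but this may be arbitrarily weak.
\end{abstract}

\section{Introduction}

A passive scalar with concentration $\theta$ and diffusivity $\kappa$, stirred
by an incompressible flow $\bm v$, obeys
\begin{equation}
  \partial_t\theta+\bm v\cdot\nabla\theta=\kappa\nabla^2\theta .
  \label{eq:ad}
\end{equation}
We pose this equation on $\mathbb T^2=(\mathbb R/2\pi\mathbb Z)^2$, write
$\langle\cdot\rangle$ for the spatial average, and take
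$\langle\theta\rangle=0$.  The variance $\Var(t)=\langle\theta^2\rangle$ never
increases.  In a random flow it is a random variable, and its different moments
can decay at different rates.

These rates are predicted by the \emph{local theory} \cite{Antonsen,Son,BF},
reviewed by Thiffeault~\cite{Thiffeault}, which replaces $\bm v$ by a random
linear flow in the plane.  Suppose that a fluid element is stretched by at most
$\ee^{\Lambda t}$ with probability about $\ee^{-\Cr(\Lambda)t}$.  The predicted
decay rate for the scalar moment of order $2\alpha$ is then
\begin{equation}
  \gamma_\alpha^{\mathrm{loc}}
  =\inf_{\Lambda>0}\,\{\alpha\Lambda+\Cr(\Lambda)\}.
  \label{eq:local}
\end{equation}
This is at most $\alpha\bar\Lambda$, where $\bar\Lambda$ is the Lyapunov
exponent, and for large $\alpha$ it levels off at $\Cr(0^+)$.

In a bounded domain the derivation fails once filaments are long enough to
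fold~\cite{FH}, and the scalar settles into a strange
eigenmode~\cite{Pierrehumbert}.  Three questions follow.
\begin{itemize}
\item Does the curve \eqref{eq:local} say anything about arbitrarily long times?
\item Can one control the low moments, which obey no closed equation?
\item What mechanism could carry the local rates beyond the onset of folding?
\end{itemize}

The closest earlier work is that of Haynes and Vanneste~\cite{HV} on
$\alpha=1$.  Their asymptotic analysis of the covariance equation shows that the
limiting decay rate is either the local one or a smaller, globally determined
one; see \cite{Tsang,NV} for numerical tests.  That method does not reach
fractional moments, which Vanneste~\cite{Vanneste} studied in random shear
flows.  Rigorous work has mostly concerned the almost-sure decay rate.  For
stochastic Navier--Stokes flows this rate is bounded below uniformly in
$\kappa$~\cite{BBPS}, and above by a quantity that diverges as
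$\kappa\to0$~\cite{HPRY}.  For white-in-time flows with finitely many modes,
Chemnitz and Chemnitz~\cite{CC} and Stacy~\cite{Stacy} have found upper bounds
uniform in $\kappa$.  Their constants come from the damping of a few Fourier
modes and are not expressed through the stretching statistics.

Here we show that the whole curve \eqref{eq:local} bounds the true rates.  We
use renewing flows: the restrictions of $\bm v$ to the \emph{periods}
$[j-1,j)$ are independent copies of a divergence-free random field $\uv$.  A
\emph{test field} is a deterministic field $\wv=\nabla^\perp\psi$, with $\psi$
periodic in space and time and of Gevrey class~2.  That is, the space--time
Fourier coefficients of $\psi$ are $O(\exp(-c|\qv|^{1/2}))$ for some $c>0$.
This class contains cutoff functions.  We make three assumptions.
\begin{description}
\item[(H1)] \emph{Homogeneity.}  The law of $\uv$ is invariant under spatial
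translations.
\item[(H2)] \emph{Smoothness.}  Almost surely
$\|\uv\|_*:=\sup_{r\ge0}\sup_t\ee^{-r^2}\|\uv(\cdot,t)\|_{C^r}<\infty$.
\item[(H3)] \emph{Nondegeneracy.}  For each test field $\wv$, (a) the field
$\epsilon\wv$ lies in the support of the law of $\uv$ in $L^1_tC^3_x$ for all
small $\epsilon\ge0$, and (b) the law of $\uv+\epsilon\wv$ tends to that of
$\uv$ in total variation as $\epsilon\to0$.
\end{description}
For example, these hold for the random sine flow plus an arbitrarily weak smooth
Gaussian field (Section~\ref{sec:example}).

Let $\phi_t$ be the flow map and $M_t=D\phi_t(0)$.  By (H1), at integer times
$M_t$ is a product of independent, identically distributed matrices.  So for
$\Lambda>0$ the one-sided Cram\'er function
\begin{equation}
  \Cr(\Lambda)=-\lim_{t\to\infty}t^{-1}\log\PP\bigl(\|M_t\|\le\ee^{\Lambda t}\bigr)
  \label{eq:cramer}
\end{equation}
exists by supermultiplicativity, and it is finite by (H3a).

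\begin{theorem}\label{thm:main}
Assume (H1)--(H3), and let $\Lambda,\varepsilon>0$.  There is $\kappa_0>0$ such
that the following holds for $0<\kappa<\kappa_0$, every nonzero mean-zero
initial condition $\theta_0\in L^2$, and all sufficiently large $t$.  With
probability at least $\ee^{-(\Cr(\Lambda)+\varepsilon)t}$,
\[
  \Var(t)\ge\ee^{-(\Lambda+\varepsilon)t},
\]
and $\theta^2\ge\Var(t)/4$ on a fraction at least $\ee^{-\varepsilon t}$ of the
torus.
\end{theorem}

On this event both $\Var^\alpha$ and $\langle|\theta|^{2\alpha}\rangle$ are at
least $4^{-\alpha}\ee^{-\varepsilon t}\ee^{-\alpha(\Lambda+\varepsilon)t}$.
Optimising over $\Lambda$ gives the bound on moments.

\begin{corollary}\label{cor:main}
Let $\gamma_\alpha(\kappa)=\sup_{\theta_0}\limsup_{t\to\infty}
\bigl(-t^{-1}\log\EE\Var(t)^\alpha\bigr)$.  Then for every $\alpha>0$,
\[
  \limsup_{\kappa\to0}\gamma_\alpha(\kappa)\le\gamma_\alpha^{\mathrm{loc}} .
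\]
The same holds with $\langle|\theta|^{2\alpha}\rangle$ in place of $\Var^\alpha$.
\end{corollary}

Section~\ref{sec:hairpin} is deterministic, and describes a bent filament in a
sequence of strains.  Section~\ref{sec:random} builds a chain of such folds in
the random flow, isolates its contribution to a Fourier coefficient of $\theta$,
and passes to arbitrarily long times.  Section~\ref{sec:practical} gives
examples and limitations.  Four supporting arguments are in the appendices.

\section{Advection of a Hairpin by a Sequence of Strains}
\label{sec:hairpin}

Apply the strain $(x,y)\mapsto(Kx,y/K)$, with $K$ large, to a filament of dye
along $x=-y^2$.  Away from the tip, a unit length of the image holds a mass of
order $K^{-1}$.  The unit length at the tip comes from $|y|\le K^{-1/2}$, so it
holds a mass of order $K^{-1/2}$.  The square of this mass is the factor $1/K$
by which the local theory reduces the variance.  The tip region also has width
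$K^{-3/2}\ll K^{-1}$, so it is thin enough to be bent and strained again.

Weak stretching at folds is familiar~\cite{Curvature}, as are the horseshoes
formed near quadratic tangencies~\cite{PT}.  A similar square root appears in
the spectral theory of unimodal maps~\cite{KN}.  We need a version for nonlinear
strains, together with one more fact: a small backward push, at any stage,
empties the final tip region.

Throughout this section $L\ge10^4$, $0<a\le10^{-4}$ and $k=10^4L/a^2$.  The
integer $n$ is large in terms of these numbers.  We set $b=L^{-5n/4}$ and
$s=(2/L)^{n/2}$, so that
\begin{equation}
  k^{-1}+2b(2L)^n\le a/10,\qquad 2s^3\le b\le s^2 .
  \label{eq:scales}
\end{equation}

\subsection{Saddles}

A \emph{saddle} is a $C^2$ diffeomorphism $F$ of the plane that satisfies,
everywhere,
\begin{equation}
  \|L^{-1}DF-\diag(1,0)\|\le\tfrac1{50},\quad
  \|L^{-1}D(F^{-1})-\diag(0,1)\|\le\tfrac1{50},\quad
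  \|D^2F^{\pm1}\|\le1 .
  \label{eq:saddle}
\end{equation}
In particular $|\det DF|\le2$.  A chord $\dv=(\xi,\eta)$ between two points is
mapped to $A\dv$, where $A$ is an average of $DF$ and obeys the same bound as
$DF$.  Call $\dv$ \emph{horizontal} if $|\eta|\le|\xi|$ and \emph{vertical} if
$|\xi|\le|\eta|$.  Then $F$ keeps horizontal chords and tangents horizontal, and
multiplies $\xi$ by a factor in $[L/2,2L]$.  The inverse does the same for
vertical ones and $\eta$.

For a curve $\bm P$ with image $\bm P_1=F\circ\bm P$, the chain rule gives
\begin{equation}
  \bm P_1'\wedge\bm P_1''
  =(\det DF)\,\bm P'\wedge\bm P''+\bm P_1'\wedge D^2F(\bm P',\bm P').
  \label{eq:curv}
\end{equation}
Viewed as a graph over $x$, a curve has second derivative
$\bm P'\wedge\bm P''/(x')^3$.  Call a graph \emph{flat} if its first two
derivatives are at most $1$ in modulus.  By \eqref{eq:curv}, $F$ preserves the
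class of flat graphs $y=H(x)$, and $F^{-1}$ that of flat graphs $x=\ell(y)$.

To measure how far one point is ahead of another, we use the subadditive
function $h(\dv)=\xi+|\eta|$.  From \eqref{eq:saddle},
\begin{equation}
  h(A\dv)\le L\bigl\{\xi+0.03\,(|\xi|+|\eta|)\bigr\}.
  \label{eq:h1}
\end{equation}
Treating the two signs of $\xi$ separately, we deduce that
\begin{equation}
  h(A\dv)\le\tfrac12L\,h(\dv)\ \text{ if }h(\dv)\le0,\qquad
  h(A\dv)\le2L\,h(\dv)\ \text{ if }h(\dv)\ge0 .
  \label{eq:h2}
\end{equation}

\subsection{The Tip of a Hairpin}

A \emph{hairpin} is a graph $x=p(y)$, $y\in\mathbb R$, with $-3k\le p''\le-k$.
Take a hairpin and saddles $F_1,\dots,F_n$.  Let $F^j=F_j\circ\dots\circ F_1$,
with $F^0$ the identity, and let $X_j$ be the first component of $F^j$.  Then
\begin{equation}
  (L/2)^j\le\partial_xX_j\le(2L)^j .
  \label{eq:X}
\end{equation}
The level curves of $X_j$, which we call \emph{leaves}, are flat graphs
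$x=\ell(y)$.  The map $F^j$ takes each leaf to a vertical line, multiplying
differences in $y$ by at most $(2/L)^j$.

Along the hairpin, $X_j\to-\infty$ at both ends.  At a critical point the
hairpin touches a leaf, and $p-\ell$ is strictly concave.  So there is exactly
one critical point, a maximum.  Let $y_j$ be its ordinate, $\ell_j$ its leaf,
and $\z_j$ its image under $F^j$.  We call $\z_j$ the \emph{tip}.  It depends
only on $p$ and $F_1,\dots,F_j$.  By concavity,
\begin{equation}
  \ell_j(y)-p(y)\ge\tfrac14k(y-y_j)^2 .
  \label{eq:depth}
\end{equation}
Join the critical point to $(p(y),y)$, first along $\ell_j$ and then parallel to
the $x$ axis.  By \eqref{eq:h2} and \eqref{eq:depth},
\begin{equation}
  h\bigl(F^j(p(y),y)-\z_j\bigr)\le|y-y_j|-\tfrac14k(y-y_j)^2\le1/k .
  \label{eq:wedge}
\end{equation}
Every tip is an image of a point of the hairpin.  Hence
$h(F_{j+1}\z_j-\z_{j+1})\le1/k$ and $h(\z_{j+1}-F_{j+1}\z_j)\le2L/k$, and so
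\begin{equation}
  |F_{j+1}\z_j-\z_{j+1}|\le2L/k\le1 .
  \label{eq:tips}
\end{equation}

For $0\le j<n$, let $W_j$ be a map, called a \emph{kick}, such that
\begin{equation}
  |W_j\z-\z|\le2a\ \text{ everywhere},\qquad
  |W_j\z-\z+(a,0)|\le a/8\ \text{ if }|\z-\z_j|\le\tfrac1{100}.
  \label{eq:kick}
\end{equation}
Given $\sigma\in\{0,1\}^n$, we move a particle at step $j$ by $W_j$ if
$\sigma_j=1$, and then in either case by $F_{j+1}$.  Let $\dv_j=(\xi_j,\eta_j)$
be its position relative to $\z_j$ after $j$ steps.  The tips always refer to
the motion without kicks.

\begin{lemma}\label{lem:retreat}
Suppose the particle starts within horizontal distance $2b$ of the hairpin and
ends with $\xi_n\ge-a$.  Then $\sigma=0$, and $|\dv_j|\le1/100$ for all $j<n$.
The particle ends within vertical distance $b/2$ of the flat graph
$H_{\mathrm{new}}=F^n(\{y=y_n\})$.
\end{lemma}

\begin{proof}
Until the first kick is applied, $h(\dv_j)\le a/10$ by \eqref{eq:scales},
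\eqref{eq:h2} and \eqref{eq:wedge}.  If $\dv'=(\xi',\eta')$ is the position
relative to $\z_j$ after the optional kick, then
$h(\dv_{j+1})\le h(A\dv')+1/k$.  Suppose that $h(\dv_j)\le a/10$.  We claim that
$h(\dv_{j+1})\le-2a$ in each of the following cases.

(i) $|\dv_j|>1/100$.  Then $\xi_j<-1/250$, so $\xi'\le-0.0038$ and
$|\eta'|\le2|\xi'|$.  By \eqref{eq:h1}, $h(A\dv')\le-L/300$.

(ii) $|\dv_j|\le1/100$ and $\sigma_j=1$.  Then
$h(\dv')\le a/10-a+\sqrt2\,a/8\le-a/2$, so $h(A\dv')\le-La/4$.

(iii) $\sigma_j=0$ and $h(\dv_j)\le-a$.  Then $h(A\dv')\le-La/2$.

This proves the claim.  Once $h(\dv_j)\le-2a$, one of the three cases applies at
every later step, and $\xi_n\le-2a$.  So (i) and (ii) never occur, which is the
first assertion.

Let $(x,y)$ be the starting point.  By \eqref{eq:scales}, \eqref{eq:X} and
\eqref{eq:depth}, in the absence of kicks
\begin{equation}
  |y-y_n|\ge s\quad\Longrightarrow\quad
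  \xi_n\le-(L/2)^n\bigl(\tfrac14ks^2-2b\bigr)\le-1 .
  \label{eq:far}
\end{equation}
Hence $|y-y_n|<s$.  Sliding the starting point along its leaf to the line
$y=y_n$ moves its image vertically by at most $(2/L)^ns=s^3\le b/2$.
\end{proof}

\subsection{The Filament Near the Tip}

\begin{lemma}\label{lem:strand}
Let $\tilde p$ be a $C^2$ function on $J=[y_n-s,y_n+s]$ with
$-3k\le\tilde p''\le-k$ and $|\tilde p-p|\le2b$.  Let $\xi(y)$ be the abscissa
of $F^n(\tilde p(y),y)-\z_n$.  Then $F^n$ maps some arc of the graph of
$\tilde p$ onto a flat graph over $-a\le\xi\le-a/8$, and on this arc
\begin{equation}
  (L/8)^{n/2}\le|\xi'(y)|\le\sqrt k\,(8L)^{n/2}.
  \label{eq:half}
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:scales}, \eqref{eq:X} and \eqref{eq:far}, we have $\xi\le a/10$ on
$J$, $\xi(y_n)\ge-a/10$, and $\xi\le-1$ at both ends of $J$.  Choose an interval
$I\subset J$ with $\xi(I)=[-a,-a/8]$.  Fix $y\in I$, let $\ell$ be the leaf of
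$X_n$ through $(\tilde p(y),y)$, and put $\varphi=\tilde p-\ell$.  Then
$\varphi(y)=0$ and $-4k\le\varphi''\le-k/2$.  By \eqref{eq:X}, $\varphi$ is
negative at the ends of $J$, and its maximum obeys
\[
  \tfrac1{40}a\,(2L)^{-n}\le\varphi_{\max}\le2a\,(2/L)^n .
\]
Integrating $\varphi'\varphi''$ from the maximum to $y$ gives
$k\varphi_{\max}\le\varphi'(y)^2\le8k\varphi_{\max}$.  Since
$\xi'(y)=\partial_xX_n\,\varphi'(y)$, this proves \eqref{eq:half}.

It remains to check flatness.  Let $\bm P_j(y)=F^j(\tilde p(y),y)$, so that
$|\bm P_0'|\le3$.  If $\bm P_j'$ is vertical, then so are all its predecessors,
and $|\bm P_j'|\le\sqrt2$.  By \eqref{eq:half} there is therefore a first index
$j_0\le n$ at which $\bm P_j'$ is not vertical, and $|\bm P_{j_0}'|\le3L$.  For
$j\ge j_0$ the tangent is horizontal, with
$|\bm P_j'|\le\sqrt2\,(2/L)^{n-j}|\xi'|$.  In particular the final slope is at
most $1$.  Iterating \eqref{eq:curv},
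\[
  |\bm P_n'\wedge\bm P_n''|
  \le2^n(3k+6L)+2\sqrt2\,|\xi'|^3\sum_{i\ge1}2^{i-1}(2/L)^{3i-1}.
\]
For large $n$ this is at most $|\xi'|^3$, by \eqref{eq:half}.
\end{proof}

\section{Random Folding}
\label{sec:random}

We now prove Theorem~\ref{thm:main}.  Fix $\Lambda>0$ and
$0<\varepsilon\le1/2$, and write $\Cr=\Cr(\Lambda)$.  It is enough to obtain the
conclusion with $3\varepsilon$ in place of $\varepsilon$.

A heavy filament does not by itself give a lower bound on the variance, since
dye of the opposite sign may cancel it.  We get round this by taking an
alternating sum over flows with and without kicks.  Everything but the filament
drops out of the sum, so at least one of these flows mixes slowly.

\subsection{Blocks and Kicks}

A \emph{run} is a sequence of consecutive periods.  An event $G$ concerning a
run is \emph{placed at} $\z$ by taking $\z$ as the origin.  If $\z$ depends only
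on earlier periods, then by (H1) the placed event has conditional probability
$\PP(G)$.  The next lemma is proved in Appendix~\ref{app:steer}.

\begin{lemma}\label{lem:block}
(a) Let $g$ be a finite composition of time-one maps of steady test fields.  For
all large integers $t$, the map $\phi_t$ lies in any given $C^2$ neighbourhood
of $g$ with positive probability.

(b) There are $\tau$, $R$, $L\ge10^4$ and an event $G_0$ for a run of $\tau$
periods, on which $\|\uv\|_*\le R$ in each period and
$\|L^{-1}M_\tau-\diag(1,0)\|\le1/100$, such that
\begin{equation}
  64L\le\ee^{(\Lambda+\varepsilon)\tau},\qquad
  \PP(G_0)\ge16\,\ee^{-(\Cr+\varepsilon)\tau}.
  \label{eq:block}
\end{equation}
\end{lemma}

We call a run of $\tau$ periods a \emph{block}.  Lift all maps to the plane, and
measure lengths in a small unit $\delta$.  In these units the second derivatives
of $\phi_\tau$ are $O(\delta)$ on $G_0$.  Cut off the nonlinear part of
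$\phi_\tau$ between the radii $10$ and $20$.  Since $\det M_\tau=1$, we also
have $\|L^{-1}M_\tau^{-1}-\diag(0,1)\|\le1/100$.  So for small $\delta$ the
result is a saddle, equal to $\phi_\tau$ on $|\z|\le10$.  We also require
$\delta L\le10^{-4}$.  All the local arguments below take place in discs of
radius $10^3L$, and these then embed in the torus.

A diffusing particle obeys $\mathrm d\z=\bm v\,\mathrm dt+\sqrt{2\kappa}\,
\mathrm d\bm B$, with $\bm B$ a Brownian motion.  Each path $\bm B$ defines an
area-preserving flow $\Phi_t$, and $\theta(t)$ is the average of
$\theta_0\circ\Phi_t^{-1}$ over paths.  Call a path \emph{calm} if
$\sqrt{2\kappa}\,\bm B$ varies by at most $\zeta$ within each period.  For a run
of fixed length with a fixed $C^3$ bound on the velocity, Gronwall's inequality
puts $\Phi$ within $O(\zeta)$ of $\phi$ in $C^2$ for every calm path.

Kicks are supplied by the next lemma, proved in Appendix~\ref{app:kick}.  Here
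$\uv$ stands for the velocity of a whole run.

\begin{lemma}\label{lem:kick}
Let $G_0$ be any event of positive probability for a run, on which $\|\uv\|_*$
is bounded, and fix a unit of length no larger than $\delta$.  For each
sufficiently small $a>0$ there are a test field $\wv$, to be added in the first
period, and an event $G\subset G_0$ with $\PP(G)\ge\PP(G_0)/2$, such that
\begin{equation}
  \PP(\uv\in G,\ \uv+\wv\in\mathcal B)\le2\,\PP(\uv\in\mathcal B)
  \quad\text{for every event }\mathcal B.
  \label{eq:cost}
\end{equation}
On $G$, adding $\wv$ replaces the flow map $\phi$ of the run by $\phi\circ W$,
where $W$ preserves area and
\begin{enumerate}
\item[(i)] $W$ satisfies \eqref{eq:kick} with centre $0$;
\item[(ii)] $W\z=\z$ for $|\z|\ge3$;
\item[(iii)] $h(W\z-\z)\le0$ whenever $|y|\le1/50$.
\end{enumerate}
If $\zeta$ is small, the same description holds for $\Phi$ along every calm path.
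\end{lemma}

We call the disc $|\z|<3$ the \emph{cell} of the kick.  Apply the lemma to the
event of Lemma~\ref{lem:block}(b).  This fixes $a\le10^{-4}$, the event $G$, and
$k$.  The remaining choices are made in the following order: the bend of
Section~\ref{sec:single}, then $n$, then the opening and closing runs of
Section~\ref{sec:many}, then $\zeta$, and finally $\kappa$.

\subsection{A Single Fold}
\label{sec:single}

At the start of a fold we are given a point $\bm c$ and a flat graph $y=H(x)$
through it, both determined by earlier periods.  With the origin at $\bm c$,
define the \emph{strip} $\Sigma$ and the \emph{waste region} $\Omega$ by
\[
  \Sigma=\{|x|\le a/4,\ |y-H(x)|\le b\},\qquad
  \Omega=\{|x|>a/4,\ |\z|\le20L\}.
\]
A \emph{strand} is a $C^2$ graph over $|x|\le a/4$ that lies in $\Sigma$ and has
its first two derivatives bounded by $2$.

The fold begins with a \emph{bend}.  Let $\beta$ be a function of Gevrey class~2
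with $\beta(x)=kx^2$ where $kx^2\le100L$, and $100L\le\beta\le200L$ elsewhere.
Put
\[
  g_0(x,y)=(y-\beta(x),-x).
\]
This is a shear followed by a quarter turn.  After cutting off the two stream
functions, Lemma~\ref{lem:block}(a) applies to $g_0$ on $|\z|\le20L$.

Since $kx^2\le100L$ forces $|x|\le a/10$, the map $g_0$ sends $\Omega$ into
$x\le-80L$.  Near the origin it sends $y=H(x)$ to $x=H(-y)-ky^2$, and it turns
vertical distances into horizontal ones.  Put $Y=\{y:ky^2\le100\}$.  Any map
$g=(g_1,g_2)$ close enough to $g_0$ in $C^2$ then has the following properties.
\begin{itemize}
\item Over a neighbourhood of $Y$, the images of $H$ and of each strand are
graphs $x=p(y)$ and $x=\tilde p(y)$, with second derivatives in $[-3k,-k]$.
Also $|p(0)|\le1/2$ and $|p'(0)|\le2$.
\item Each point of $g(\Sigma)$ with ordinate in $Y$ is within horizontal
distance $2b$ of the graph of $p$.
\item The rest of $g(\Sigma)$, and all of $g(\Omega)$, lie outside $|\z|\le10$.
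\end{itemize}
The second property holds because $g_1-p(g_2)$ vanishes on $H$ and has
$y$-derivative at most $2$ in modulus.  Thus the closeness required does not
depend on $n$.  The bend is the event that the flow map of a run of suitable
fixed length is this close to $g_0$, with a fixed bound on $\|\uv\|_*$.  Its
probability $c_1>0$ is independent of $n$.

Extend $p$ to a hairpin.  Then $|\z_0|\le1$, and $|y_j|\le3/k$ because
$|p'(y_j)|\le1$.  After the bend come $n$ blocks.  We require block $j+1$ to lie
in $G$, placed at the tip $\z_j$.  It then defines a saddle $F_{j+1}$, a kick
$W_j$, and the next tip $\z_{j+1}$.  At the end, the new graph is
$H_{\mathrm{new}}$, and the new centre is the point of $H_{\mathrm{new}}$ whose
abscissa is $a/2$ less than that of $\z_n$.  All these objects are computed
without kicks or diffusion.

The whole fold has conditional probability $c_1\PP(G)^n$.  Fix $n$ large enough
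for Section~\ref{sec:hairpin}, and so that
\begin{equation}
  J\subset Y,\qquad 2^n\ge8k,\qquad 2^nc_1\ge2 .
  \label{eq:n}
\end{equation}
We say that a particle \emph{visits} a cell if it lies in that cell at the start
of the corresponding block.

\begin{lemma}\label{lem:fold}
If $\zeta$ is small, the following hold in every fold, for every calm path.
\begin{enumerate}
\item[(a)] A particle that starts in $\Omega$ misses the first cell.
\item[(b)] For any pattern of kicks, a particle that starts in $\Sigma$ and
visits all $n$ cells ends in the new waste region or in the new strip.  It can
end in the strip only if no kick was applied.
\item[(c)] Each strand contains an arc whose particles, without kicks, visit all
the cells and end as a strand of the new strip.  Along this arc
$|\mathrm dx_{\mathrm{new}}/\mathrm dx|\le2\sqrt k\,(8L)^{n/2}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) follows from the third property of the bend.

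For (b), consider the nondiffusing particle with the same starting point and
kicks.  It passes within distance $4$ of $\z_0,\dots,\z_{n-1}$.  So it leaves the
bend within horizontal distance $2b$ of the hairpin, and it then moves by the
kicks and saddles of Section~\ref{sec:hairpin}.  By \eqref{eq:tips} it ends
within $12L$ of the new centre.  If the diffusing particle is not in the new
waste region, its abscissa relative to $\z_n$ lies in $[-3a/4,-a/4]$.  The
nondiffusing particle then has $\xi_n\ge-a$, and Lemma~\ref{lem:retreat}
applies.  The error $O(\zeta)$ fits in the margin between $b/2$ and $b$.

For (c), apply Lemmas~\ref{lem:strand} and~\ref{lem:retreat} to the bent strand.
Without diffusion, we get an arc that passes within $1/100$ of the centre of
each cell.  It ends as a flat graph within $b/2$ of $H_{\mathrm{new}}$, over an
interval that contains $[-3a/4,-a/4]$ in its interior.  The derivative in
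\eqref{eq:half} is at least $1$, and the bend multiplies it by a factor close to
$1$.  So a perturbation of size $O(\zeta)$ in $C^2$ leaves a strand with the
stated bound.  This is uniform over strands, since their $C^2$ norms are bounded.
\end{proof}

\subsection{Many Folds}
\label{sec:many}

Let $U_t$ be the solution operator of \eqref{eq:ad}, and let $\chi=\ee^{\ii x}$
in the original length units.  We estimate the matrix element
\begin{equation}
  Z_t=\langle\bar\chi\,U_t\chi\rangle
     =\EE_{\bm B}\bigl\langle\chi\cdot(\bar\chi\circ\Phi_t)\bigr\rangle .
  \label{eq:Z}
\end{equation}
Let $\mathcal G$ be the event that the flow consists of an opening run, $m$
folds and a closing run, of total duration $t$.  The two extra runs connect the
filament to the mode $\chi$.  Below, $c$ and $C$ are positive constants
independent of $m$, $\kappa$ and the calm path.

\paragraph{The opening run.}
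Put $\rho=\sqrt{b/10}$.  Using Lemma~\ref{lem:block}(a), require the flow map
near the origin to be very close to $(x,y)\mapsto(y/\rho,-\rho x)$, with
$\|\uv\|_*$ bounded.  Apply Lemma~\ref{lem:kick} with unit of length
$\rho\delta$, to get a kick $W$ with its own small amplitude.  For the first
fold take $\bm c=0$ and $H=0$.

The function
\[
  f_0(\z)=\chi(W^{-1}\z)-\chi(\z)
\]
is supported in $|\z|\le3\rho$, and the run maps this disc into
$\Sigma\cup\Omega$.  The points sent into $\Sigma$ have $|y|\le\rho/100$.  There,
by Lemma~\ref{lem:kick}(iii), $W^{-1}$ does not decrease $x$.  So at these points
$f_0$ is zero or has argument within $3\delta$ of $\pi/2$.  The rectangle
$\mathcal R=\{|x|\le a/4,\ |y|\le\rho^2/400\}$ is a union of horizontal strands.
Its preimage lies in $|\z|\le\rho/200$, where $|f_0|\ge c$ by \eqref{eq:kick}.

\paragraph{The closing run.}
This is a bend placed at the last centre $\bm c$, followed by one period whose
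flow map is within $1/100$ of the identity in $C^1$.  Bound $\|\uv\|_*$ in that
period too, and give it a kick $W$ centred at $\bm c$, with unit $\delta$ and its
own amplitude.  With $\Phi$ the map for that period, put
\[
  f_1(\z)=\bar\chi(\Phi W\z)-\bar\chi(\Phi\z).
\]
A particle from the last waste region is bent out of the cell, so it has $f_1=0$.
A particle from the last strip is bent into $|y|\le1/50$.  By
Lemma~\ref{lem:kick}(iii), its value of $f_1$ is zero or has argument within
$4\delta$ of that of $\ii\bar\chi(\bm c)$.  If it comes from the part
$|x|\le1/(20\sqrt k)$ of the strip, it is bent to within $1/100$ of $\bm c$, and
$|f_1|\ge c$.

\paragraph{The alternating sum.}
There are $N=mn+2$ kicks in all.  For a realisation $\omega\in\mathcal G$ and
$\sigma\in\{0,1\}^N$, let $\omega^\sigma$ be $\omega$ with the chosen kick fields
added.  Their centres are always those computed from $\omega$.  Define
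\[
  \Delta=\sum_\sigma(-1)^{|\sigma|}Z_t(\omega^\sigma).
\]
Fix a calm path in \eqref{eq:Z}, and sum over the first and last kicks, changing
variables for the first.  The contribution of this path is
\begin{equation}
  \Bigl\langle f_0\sum_{\sigma'}(-1)^{|\sigma'|}f_1\circ\Psi^{\sigma'}\Bigr\rangle .
  \label{eq:sum}
\end{equation}
Here $\sigma'$ lists the kicks in the folds, and $\Psi^{\sigma'}$ is the flow up
to the end of the last bend.

Fix a starting point in the support of $f_0$.  Suppose that, for some $\sigma'$,
the particle misses a cell in one of the folds.  Switch the kick at the first
missed cell on or off.  By Lemma~\ref{lem:kick}(ii), this changes neither the
trajectory nor the first missed cell, but it reverses the sign.  Such terms
therefore cancel in pairs.

In each remaining term the particle visits every cell.  If also $f_1\ne0$, then
by Lemma~\ref{lem:fold}(a,b) the particle is in the strip at the beginning and
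end of every fold, and $\sigma'=0$.  Hence all the surviving values of $f_0f_1$
lie in one sector of half-angle $7\delta$.  Its axis does not depend on the
Brownian path, so there is no further cancellation.

Now apply Lemma~\ref{lem:fold}(c) $m$ times to each horizontal strand of
$\mathcal R$.  The strand contains a segment of length at least
$c\,[2\sqrt k(8L)^{n/2}]^{-m}$ whose particles visit every cell and have
$|f_0f_1|\ge c$.  The opening run preserves area, so integration over the strands
bounds the component of \eqref{eq:sum} along the axis from below.

Paths that are not calm have probability at most $Ct\,\ee^{-c/\kappa}$, and each
contributes at most $2^N$ in modulus.  Choose $m$ so that the total duration,
which we now call $t_1$, lies in $[\kappa^{-1/2},2\kappa^{-1/2}]$.  For small
$\kappa$ these paths are negligible, and
\[
  |\Delta|\ge c\,\bigl[2\sqrt k\,(8L)^{n/2}\bigr]^{-m}\quad\text{on }\mathcal G .
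\]
At least one term of $\Delta$ has modulus $2^{-N}|\Delta|$ or more.  For that
term, by \eqref{eq:block} and \eqref{eq:n}, and because $m$ is large,
\begin{equation}
  |Z_{t_1}(\omega^\sigma)|^2\ge c\,(4k)^{-m}(32L)^{-mn}
  \ge(64L)^{-mn}\ge\ee^{-(\Lambda+\varepsilon)t_1}.
  \label{eq:large}
\end{equation}

\paragraph{The probability.}
Enlarge $R$, independently of $m$ and $\kappa$, so that it bounds $\|\uv\|_*$ in
every period of every $\omega^\sigma$.  Define
\[
  Q_t(\mu)=\PP\bigl(|Z_t|^2\ge\ee^{-\mu},\ \|\uv\|_*\le R\text{ in periods }
  1,\dots,t\bigr),
\]
and let $\mathcal B$ be the event in $Q_{t_1}((\Lambda+\varepsilon)t_1)$.  For
each fixed $\sigma$,
\[
  \PP(\omega\in\mathcal G,\ \omega^\sigma\in\mathcal B)\le2^N\PP(\mathcal B).
\]
To see this, integrate over the runs from last to first.  When the earlier runs
are held fixed, so is the centre of the current one.  If the current run is
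kicked, \eqref{eq:cost} removes both its kick and its constraint at the cost of a
factor $2$.  Otherwise we simply drop its constraint.

By \eqref{eq:large}, these $2^N$ events cover $\mathcal G$.  Therefore
\[
  \PP(\mathcal B)\ge4^{-N}\PP(\mathcal G)\ge c\,c_1^m\bigl(\PP(G)/4\bigr)^{mn}
  \ge c\,(2^nc_1)^m\,\ee^{-(\Cr+\varepsilon)t_1}.
\]
Using \eqref{eq:n} again, we conclude that for small $\kappa$
\begin{equation}
  Q_{t_1}\bigl((\Lambda+\varepsilon)t_1\bigr)\ge\ee^{-(\Cr+\varepsilon)t_1}.
  \label{eq:seed}
\end{equation}

\subsection{Long Times}

We cannot simply let $m\to\infty$, because the paths that are not calm would no
longer be negligible.  Instead we join independent copies of \eqref{eq:seed},
using homogeneity.  We return to the original length units and write
$\|f\|_r^2=\sum_{\qv}|\qv|^{2r}|\hat f(\qv)|^2$ for mean-zero $f$.

Appendix~\ref{app:smooth} shows that one unit of time with $\|\uv\|_*\le R$ takes
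the unit ball of mean-zero functions in $L^2$ to functions satisfying
\begin{equation}
  \|f\|_r\le\bigl(C_0\,\ee^{2r^2}/\kappa\bigr)^r,\qquad r=1,2,\dots,
  \label{eq:smooth}
\end{equation}
where $C_0$ depends only on $R$.  The same holds for the adjoint evolution.  Put
$K=3(\Lambda+1)$.

\begin{lemma}\label{lem:spread}
Let $t\ge\kappa^{-1/2}\ge1$.  If $f$ satisfies \eqref{eq:smooth} and
$\|f\|_0^2\ge\ee^{-Kt}$, then $|f|\ge\|f\|_0/2$ on a fraction at least
$\exp(-C_1t^{2/3})$ of the torus.  Here $C_1$ depends only on $C_0$ and $K$.
\end{lemma}

\begin{proof}
For $r\ge2$, Sobolev embedding and interpolation give
\[
  \sup|f|\le C\|f\|_2\le C\|f\|_0\bigl(\|f\|_r/\|f\|_0\bigr)^{2/r}
  \le C\|f\|_0\,\ee^{Kt/r}\bigl(C_0\ee^{2r^2}t^2\bigr)^2 .
\]
Take $r=\lceil2t^{1/3}\rceil$.  The fraction in question is at least
$\frac34\|f\|_0^2/\sup|f|^2$.
\end{proof}

Let $\vartheta$ be a fixed mean-zero function with $\|\vartheta\|_0\le1$ and
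$|\hat\vartheta(1,0)|^2\ge\ee^{-\mu'}$.  Take a run of length
$t\ge\kappa^{-1/2}$, and let $\mu+\mu'\le Kt$.  Translate the whole run by an
independent uniform vector $\z$, which does not change its law.  The modulus of
$\langle\bar\chi\,U_t\vartheta\rangle$ becomes $|f(\z)|$, where
\[
  f(\z)=\sum_{\qv}\overline{\hat g(\qv)}\,\hat\vartheta(\qv)\,\ee^{\ii\qv\cdot\z},
  \qquad g=U_t^*\chi .
\]
On the event defining $Q_t(\mu)$, the function $g$ satisfies \eqref{eq:smooth},
and hence so does $f$.  The term $\qv=(1,0)$ gives
$\|f\|_0^2\ge|Z_t|^2\ee^{-\mu'}\ge\ee^{-\mu-\mu'}$.  By Lemma~\ref{lem:spread},
\begin{equation}
  \PP\bigl(|\langle\bar\chi\,U_t\vartheta\rangle|^2\ge\ee^{-\mu-\mu'-2},\
  \|\uv\|_*\le R\text{ throughout}\bigr)\ge\ee^{-C_1t^{2/3}}Q_t(\mu).
  \label{eq:join}
\end{equation}
Conditioning on an earlier run of length $t'$ and taking $\vartheta=U_{t'}\chi$,
we obtain
\begin{equation}
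  Q_{t'+t}(\mu'+\mu+2)\ge\ee^{-C_1t^{2/3}}\,Q_{t'}(\mu')\,Q_t(\mu).
  \label{eq:super}
\end{equation}

The loss is sublinear in the exponent, so we can argue as for nearly subadditive
sequences~\cite{dBE}.  We claim that for small $\kappa$ and every multiple $t$ of
$t_1$,
\begin{equation}
  Q_t\bigl((\Lambda+2\varepsilon)t-2\bigr)
  \ge\exp\bigl\{-(\Cr+2\varepsilon)t+5C_1t^{2/3}\bigr\}.
  \label{eq:all}
\end{equation}
For $t=t_1$ this follows from \eqref{eq:seed}, since $t_1\to\infty$ as
$\kappa\to0$ while $C_1$ stays fixed.  A larger multiple splits into two
multiples, $t=t'+t''$, with $t',t''\ge t/3$.  Then
$t'^{2/3}+t''^{2/3}\ge\frac65t^{2/3}$, and \eqref{eq:super} completes the
induction.

Finally, let $\theta_0$ be arbitrary.  We may scale it so that $\|\theta_0\|_0=1$.
By Appendix~\ref{app:data} there is a $\mu'$ such that
$|\langle\bar\chi\,\theta(2)\rangle|^2\ge\ee^{-\mu'}$ with positive probability.
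Given a large $t$, let $T$ be the first multiple of $t_1$ after $t$.  Apply
\eqref{eq:join} and \eqref{eq:all} to $\vartheta=\theta(2)$ and the next $T$
periods.  With probability at least $\ee^{-(\Cr+3\varepsilon)t}$,
\[
  \Var(t)\ge\Var(T+2)\ge|\langle\bar\chi\,\theta(T+2)\rangle|^2
  \ge\ee^{-(\Lambda+2\varepsilon)T-\mu'}.
\]
For large $t$ this exceeds $\ee^{-(\Lambda+3\varepsilon)t}$, even after the
scaling is undone.  On the same event $\theta(t)$ satisfies \eqref{eq:smooth}, so
Lemma~\ref{lem:spread} gives the assertion about the fraction of the torus.  This
proves Theorem~\ref{thm:main}.\qed

\section{Practical Considerations}
\label{sec:practical}

\subsection{An Example: The Sine Flow with Weak Noise}
\label{sec:example}

Take any homogeneous renewing flow that has a periodic stream function and
satisfies (H2), such as the alternating sine flow with uniform random
phases~\cite{Pierrehumbert}.  In each period, add to the stream function an
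independent space--time Fourier series.  Let its coefficients be circular complex
Gaussians, independent apart from the reality condition, with standard deviations
$\nu\exp(-|\qv|^{1/3})$.  Any $\nu>0$ will do.

The sum is homogeneous.  The added field is of Gevrey class~3, so (H2) holds.
Every test field lies in the Cameron--Martin space of the added field, which
gives (H3b).  The support of the added field is the closure of that space in
$L^1_tC^3_x$.  By mollification, this closure contains the difference between
any test field and any realisation of the original flow, which gives (H3a).

Bounded flows are also covered.  Take the Fourier series alone, with its
coefficients uniform in discs of radii $\nu\exp(-|\qv|^{1/3})$.  A small multiple
of a test field lies in the support.  The total variation distance in (H3b) is at
most $C\epsilon\sum_{\qv}|\hat\psi(\qv)|\exp(|\qv|^{1/3})$, which tends to zero.

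Some hypothesis beyond the statistics of the velocity gradient is necessary.
Suppose that a single Fourier mode is stirred by random linear automorphisms of
the torus, alternating with diffusion.  It remains a single mode, with wavevector
$\qv_j$ at step $j$, and its variance is proportional to
$\exp(-2\kappa\sum_j|\qv_j|^2)$.  The decay rate of $\EE\Var^\alpha$ then depends
only on the product $\alpha\kappa$, so its limit as $\kappa\to0$ is the same for
all $\alpha$.  Whenever that limit is positive, it exceeds $\alpha\bar\Lambda$
for small $\alpha$.  Such maps stretch filaments but never bend them.

\subsection{Limitations of the Bound}

Corollary~\ref{cor:main} is one-sided.  Equality is not to be expected for all
flows, since large-scale transport can make the decay slower~\cite{HV}.  There is
one case in which equality follows at once.  The variance is bounded, so
$\gamma_\alpha(\kappa)\ge\gamma_1(\kappa)$ for $\alpha\ge1$.  If a flow in our
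class is locally controlled, in the sense that $\gamma_1(\kappa)\to\Cr(0^+)$,
then $\gamma_\alpha(\kappa)\to\gamma_\alpha^{\mathrm{loc}}=\Cr(0^+)$ for every
$\alpha\ge1$.  We have not determined the limit for $\alpha<1$.

The theorem is not an almost-sure statement.  When $\EE\log\|M_1\|<\infty$ we
have $\Cr(\Lambda)=0$ for $\Lambda>\bar\Lambda$.  The variance then exceeds
$\ee^{-(\bar\Lambda+\varepsilon)t}$ with probability at least
$\ee^{-\varepsilon t}$.  But $\kappa_0$ depends on $\varepsilon$, so we cannot
conclude that the almost-sure rate is at most $\bar\Lambda$.  The results of
\cite{CC,Stacy} therefore neither contain ours nor follow from it.

Assumption (H3) excludes flows with finitely many Fourier modes, and we have no
useful estimate of $\kappa_0$.  The proof is also two-dimensional.  It relies on
the tip region having width $K^{-3/2}$ after a stretch by $K$, and a weakly
contracting third direction would spoil this.

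\appendix

\section{Steering the Flow}
\label{app:steer}

We prove Lemma~\ref{lem:block}.  The time-one map of a steady test field $\wv$ is
produced by running $\wv/r$ for $r$ periods.  For large $r$ this field lies in
the support, by (H3a).  So does the zero field, which fills any spare periods.
The flow map depends continuously in $C^2$ on the velocity in $L^1_tC^3_x$, and
the periods are independent.  This proves (a).

For (b), take a middle run of length $\tau'$ whose matrix has norm
$\lambda\le\ee^{\Lambda\tau'}$.  By \eqref{eq:cramer} this has probability
$\ee^{-\Cr\tau'+o(\tau')}$.  Write the matrix as $O_1\diag(\lambda,1/\lambda)O_2$,
with $O_1$ and $O_2$ rotations.  Precede it by a run whose matrix is within
$10^{-4}$ of $O_2^{-1}$.  Follow it by one whose matrix is within $10^{-4}$ of
$\diag(10^4,10^{-4})\,O_1^{-1}$.  The three matrices, taken along the trajectory
of the origin, are independent.  Apply (a) to a finite net of rotations, using
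test fields that are linear near the origin.  The outer runs can then be given a
fixed length, and their probabilities are bounded below uniformly in $O_1$ and
$O_2$.

The product, divided by $10^4\lambda$, is within $10^{-3}$ of $\diag(1,0)$.
Divide the range of $10^4\lambda$ into $O(\tau')$ intervals whose endpoints have
ratio $1.001$.  Keep the most probable interval, and let $L$ be its left
endpoint.  Then choose $R$ so that the bound on $\|\uv\|_*$ keeps at least half
of the probability.  For large $\tau'$ both inequalities in \eqref{eq:block} hold.

\section{Construction of a Kick}
\label{app:kick}

We prove Lemma~\ref{lem:kick}.  Let $\varrho$ be the distance from $(0,1)$ in the
given units.  Let $V(\varrho)\in[0,1]$ be a Gevrey cutoff, equal to $1$ for
$\varrho\le1.05$ and to $0$ for $\varrho\ge1.1$.  Take the small vortex
\[
  \wv=a\,\upsilon(t)\,V(\varrho)\,(y-1,-x),
\]
where $\upsilon\ge0$ is a Gevrey bump of unit integral supported in $(0,t_0)$.
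Choose $t_0$ so small that $\phi_t$ is within $10^{-3}$ of the identity in $C^1$
for $t\le t_0$, on all of $G_0$.  For small $\zeta$, the same can be arranged for
$\Phi_t$ along calm paths.

The kicked flow is $\phi_t\circ W_t$, where $W_t$ is the flow of
$(D\phi_t)^{-1}\wv\circ\phi_t$.  This also holds with $\Phi_t$ in place of
$\phi_t$, since the noise is additive.  Put $W=W_{t_0}$.  The field
$V(\varrho)(y-1,-x)$ has modulus at most $1.1$ and vanishes for $|\z|\ge2.1$.  It
is within $0.02$ of $(-1,0)$ for $|\z|\le0.02$.  This gives (i) and (ii).  Where
$|y|\le0.03$ and $V\ne0$ we have $|x|\le0.52$, so the field points to the left
with slope at most $0.54$ in modulus.  After multiplication by $(D\phi_t)^{-1}$
it still lies in the convex cone $h\le0$.  This gives (iii).

Let $P$ and $P_a$ be the laws of the run without and with the kick.  Their total
variation distance $d_a$ tends to zero with $a$, by (H3b).  Let $\mathcal N$ be
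the positive set in the Hahn decomposition of $P_a-2P$.  Then
$P_a(\mathcal N)\ge2P(\mathcal N)$, so $P_a(\mathcal N)\le2d_a$.  The event
$G=G_0\setminus\{\uv+\wv\in\mathcal N\}$ satisfies \eqref{eq:cost}, and
$\PP(G)\ge\PP(G_0)/2$ for small $a$.

\section{Smoothing by Diffusion}
\label{app:smooth}

Let $\theta$ solve \eqref{eq:ad} with mean zero, $\|\theta\|_0\le1$, $\kappa\le1$
and $\|\uv\|_*\le R$.  By Leibniz's rule, $\|\uv\theta\|_r\le D\|\theta\|_r$ with
$D=C^rR\,\ee^{r^2}$.  Hence
\[
  \frac{\mathrm d}{\mathrm dt}\|\theta\|_r^2
  \le-2\kappa\|\theta\|_{r+1}^2+2D\|\theta\|_r\|\theta\|_{r+1}
  \le-\kappa\|\theta\|_{r+1}^2+\frac{D^2}{\kappa}\|\theta\|_r^2 .
\]
Interpolation gives $\|\theta\|_{r+1}^2\ge\|\theta\|_r^{2+2/r}$.  So
$E=\|\theta\|_r^{2/r}$ obeys $r\dot E\le-\kappa E^2+D^2E/\kappa$.  The function
$D^2/\kappa^2+r/(\kappa t)$ is a supersolution that is infinite at $t=0$.
Evaluating it at $t=1$ gives \eqref{eq:smooth}, first for smooth data and then
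for all data by approximation.  The adjoint equation has the same form, with the
velocity reversed in sign and in time.

\section{Arbitrary Initial Data}
\label{app:data}

Let $\theta_0\ne0$ have mean zero, and suppose that
$\langle\bar\chi\,\theta(2)\rangle=0$ almost surely.  The solution depends
continuously on the velocity.  So by (H3a) this coefficient vanishes when the
velocities in the first two periods are $\epsilon_1\wv_1$ and $\epsilon_2\wv_2$,
for any steady test fields and small $\epsilon_i\ge0$.  Its mixed derivative at
$\epsilon_1=\epsilon_2=0$ then vanishes.  This derivative is bilinear in
$(\wv_1,\wv_2)$, so it vanishes for complex stream functions as well.

Consider the derivative of the one-period solution operator at zero velocity, in
the direction $\nabla^\perp\ee^{\ii(\bm l-\qv)\cdot\z}$.  It shifts all
wavevectors by $\bm l-\qv$.  By Duhamel's formula, it sends mode $\qv$ to mode
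$\bm l$ with coefficient
\[
  \pm(\qv\wedge\bm l)\int_0^1\ee^{-\kappa(|\qv|^2t+|\bm l|^2(1-t))}\,\mathrm dt .
\]
Choose $\qv$ with $\hat\theta_0(\qv)\ne0$, and $\bm l$ parallel to neither $\qv$
nor $(1,0)$.  The two steps $\qv\to\bm l\to(1,0)$ give a nonzero mixed
derivative, which is a contradiction.

\begin{thebibliography}{99}

\bibitem{Antonsen} T.~M. Antonsen, Z.~Fan, E.~Ott and E.~Garcia-Lopez, The role
of chaotic orbits in the determination of power spectra of passive scalars,
\emph{Phys. Fluids} \textbf{8}, 3094 (1996).

\bibitem{Son} D.~T. Son, Turbulent decay of a passive scalar in the Batchelor
limit: exact results from a quantum-mechanical approach, \emph{Phys. Rev. E}
\textbf{59}, R3811 (1999).

\bibitem{BF} E.~Balkovsky and A.~Fouxon, Universal long-time properties of
Lagrangian statistics in the Batchelor regime and their application to the
passive scalar problem, \emph{Phys. Rev. E} \textbf{60}, 4164 (1999).

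\bibitem{Thiffeault} J.-L. Thiffeault, Scalar decay in chaotic mixing,
arXiv:nlin/0502011 (2005).

\bibitem{FH} D.~R. Fereday and P.~H. Haynes, Scalar decay in two-dimensional
chaotic advection and Batchelor-regime turbulence, \emph{Phys. Fluids}
\textbf{16}, 4359 (2004).

\bibitem{Pierrehumbert} R.~T. Pierrehumbert, Tracer microstructure in the
large-eddy dominated regime, \emph{Chaos Solitons Fractals} \textbf{4}, 1091
(1994).

\bibitem{HV} P.~H. Haynes and J.~Vanneste, What controls the decay of passive
scalars in smooth flows?, \emph{Phys. Fluids} \textbf{17}, 097103 (2005).

\bibitem{Tsang} Y.-K. Tsang, T.~M. Antonsen and E.~Ott, Exponential decay of
chaotically advected passive scalars in the zero diffusivity limit,
\emph{Phys. Rev. E} \textbf{71}, 066301 (2005).

\bibitem{NV} K.~Ngan and J.~Vanneste, Scalar decay in a three-dimensional chaotic
flow, arXiv:1101.5999 (2011).

\bibitem{Vanneste} J.~Vanneste, Intermittency of passive-scalar decay: strange
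eigenmodes in random shear flows, \emph{Phys. Fluids} \textbf{18}, 087108 (2006).

\bibitem{BBPS} J.~Bedrossian, A.~Blumenthal and S.~Punshon-Smith, Almost-sure
enhanced dissipation and uniform-in-diffusivity exponential mixing for
advection-diffusion by stochastic Navier--Stokes, \emph{Probab. Theory Related
Fields} \textbf{179}, 777 (2021).

\bibitem{HPRY} M.~Hairer, S.~Punshon-Smith, T.~Rosati and J.~Yi, Lower bounds on
the top Lyapunov exponent for linear PDEs driven by the 2D stochastic
Navier--Stokes equations, preprint (2024).

\bibitem{CC} R.~Chemnitz and D.~Chemnitz, Mixing at the Batchelor scale for
white-in-time flows, preprint (2025).

\bibitem{Stacy} D.~Stacy, Lyapunov exponents for passive scalars in white-in-time
flows, arXiv:2609.26588 (2026).

\bibitem{Curvature} J.-L. Thiffeault, Stretching and curvature of material lines
in chaotic flows, \emph{Physica D} \textbf{198}, 169 (2004).

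\bibitem{PT} J.~Palis and F.~Takens, \emph{Hyperbolicity and Sensitive Chaotic
Dynamics at Homoclinic Bifurcations} (Cambridge University Press, 1993).

\bibitem{KN} G.~Keller and T.~Nowicki, Spectral theory, zeta functions and the
distribution of periodic points for Collet--Eckmann maps, \emph{Comm. Math.
Phys.} \textbf{149}, 31 (1992).

\bibitem{dBE} N.~G. de Bruijn and P.~Erd\H{o}s, Some linear and some quadratic
recursion formulas II, \emph{Indag. Math.} \textbf{14}, 152 (1952).

\end{thebibliography}

\end{document}
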